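# Deterministic Truncated Newton Methods Avoid Saddle Points from Almost Every Initial Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truncated Newton methods stop their Krylov solver once the residual is small, possibly before it has seen negative curvature. We prove that they nevertheless avoid saddle points from almost every initial point, with no eigenvalue oracle and no randomness in the iteration. We treat the MINRES-based linesearch method of Zeng, Liu, Ouyang and Milzarek, linesearch Newton-CG, and the Steihaug–Toint trust-region method, with relative tolerances of order $\|\nabla f\|^\beta$, $0<\beta<1$. If the Hessian is locally Lipschitz, all runs that approach a Morse–Bott saddle of index $m$ end in one set of Hausdorff dimension at most $n-m$. Consequently, the regularized linesearch methods avoid these saddles for every objective and almost every choice of two scalar parameters. For almost every objective, almost every bounded run of each of the three methods converges superlinearly to a local minimizer. Two examples show that the dimension bound fails without the Morse–Bott condition or without a Lipschitz Hessian.

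## 1 Introduction

This paper concerns the problem

$$\min_{x\in\mathbb R^n} f(x), \tag{1.1}$$

where $f$ is nonconvex and has a locally Lipschitz Hessian. In large dimension, second-order information is usually exploited through truncated Newton methods. They apply the conjugate gradient method (CG) [8] or MINRES [17] to

$$Ad=-g,\qquad g=\nabla f(x),\qquad A=\nabla^2f(x)+\zeta I, \tag{1.2}$$

and stop when the residual falls below $\theta\|g\|$ or when non-positive curvature (NPC) appears. Near a saddle point, the first event can precede the second. The method then takes an inexact Newton step toward the saddle and may converge to it superlinearly. For gradient descent, runs that converge to a strict saddle start in a null set [10]. We ask whether the same holds for truncated Newton methods.

The stable manifold theorem does not apply. The number of inner iterations jumps with $x$, so the iteration map is discontinuous. Even for a fixed number of inner iterations, the map is in general not differentiable at the saddle.

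*Related Work.* Linesearch Newton-CG goes back to Dembo and Steihaug [4], and its trust-region counterpart to Toint [22] and Steihaug [21]; see [2, 16]. Liu and Roosta [12] showed how MINRES detects NPC. The second-order guarantees in [3, 13, 19] rely on a randomized curvature test, and Simpson and Becker [20] add perturbations along directions of negative curvature. Dragomir, Jiang, Sun and Boumal [5] need no separate test, but they start CG at a random vector in every iteration and assume nondegenerate critical points. These works give complexity bounds, which we do not.

Closest to this paper is the work of Zeng, Liu, Ouyang and Milzarek [23]. They show that a deterministic MINRES-based method avoids strict saddles at which the Łojasiewicz inequality holds. Their theorem assumes detectability, called (D.1) there: if the system matrix has a non-positive eigenvalue infinitely often, then MINRES reports NPC infinitely often. It also restricts the regularization, which limits the proven order of convergence to at most $4/3$.

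Almost-everywhere avoidance for first-order methods rests on center-stable manifold theorems [10, 14, 15]. We pass from local to global statements through the Luzin $N^{-1}$ property and generic parameters, following Muşat and Boumal [14]. Rebjock and Boumal [18] showed that truncated CG ignores the small Hessian eigenvalues near non-isolated minima, and Dragomir et al. [5] showed that negative curvature pushes CG iterates outward. Both effects enter our analysis. For the sensitivity of Krylov spaces and CG iterates, see [7, 9].

| Method | Ref. | Avoidance relies on | Saddles |
|---|---|---|---|
| Gradient descent | [10, 14, 15] | generic $x_0$ | strict |
| Newton–Krylov with curvature test | [3, 13, 19] | randomized test | strict |
| Randomized trust region | [5] | random inner starts | nondegenerate |
| Newton-MR | [23] | assumed detectability | Łojasiewicz |
| Newton-MR, Newton-CG, TR-CG | this work | generic $x_0$, and generic parameters or $f$ | Morse–Bott |

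*Table 1: Guarantees for saddle avoidance.*

*Contributions.*

- For every $f$ and all admissible parameters, the runs that approach Morse–Bott saddles of index $m$ end in a fixed set of Hausdorff dimension at most $n-m$ (Theorem 3.6). The saddles need not be isolated.
- For every $f$ and almost every choice of two scalar parameters, regularized Newton-MR and Newton-CG avoid these saddles from almost every initial point (Theorem 3.7). Detectability is not assumed, and the order of convergence can be arbitrarily close to two.
- For almost every $f$, no parameter needs to be generic (Theorem 3.9). This covers textbook Newton-CG, which discards the negative curvature it finds, and the unmodified Steihaug–Toint method.
- Theorem 3.6 fails for a $C^\infty$ function with a degenerate strict saddle, and for a $C^2$ function with a nondegenerate saddle (Theorem 4.1).

The main argument is a count. We show that truncated Krylov steps with equal inner iteration numbers depend on the data with a Lipschitz constant that is independent of the tolerance. Runs that converge to a saddle and share these numbers up to time $N$ then start in a superexponentially thin neighborhood of a Lipschitz graph. There are at most $n^N$ such groups of runs.

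*Notation.* Norms are Euclidean or spectral. For a polynomial $u$, $|u|$ is the sum of the moduli of its coefficients. Positive constants $c,C$ may change from line to line. We write $g_k=\nabla f(x_k)$, $H_k=\nabla^2f(x_k)$ and $s_k=x_{k+1}-x_k$. Arithmetic is exact, and "null" refers to Lebesgue measure.

*Organization.* Section 2 treats the inner solvers. Section 3 states the algorithms and proves the avoidance theorems. Section 4 contains the counterexamples.

## 2 Review and Stability of MINRES and CG

### 2.1 Basic Components and Properties

Let $A$ be symmetric, let $g\ne0$, and put $\mathcal K_t=\{u(A)g:\deg u<t\}$. We call $t\ge0$ *regular* if $\dim\mathcal K_t=t$ and $A$ is positive definite on $\mathcal K_t$. All smaller indices are then regular too.

Set $\nu=0$ for CG and $\nu=1$ for MINRES. For regular $t$, the $t$-th iterate is the unique $p_t\in\mathcal K_t$ with

$$r_t:=-(g+Ap_t)\perp A^\nu\mathcal K_t. \tag{2.1}$$

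If the columns of $V$ form a basis of $\mathcal K_t$, then

$$p_t=-V(V^\top A^{1+\nu}V)^{-1}V^\top A^\nu g. \tag{2.2}$$

We write $p_t=-q_t(A)g$ with $\deg q_t<t$, and $r_t=-\pi_t(A)g$ with $\pi_t(\xi)=1-\xi q_t(\xi)$. The coefficients of these polynomials are rational in $(A,g)$. For either value of $\nu$, the symbol $w_t$ denotes the MINRES residual. In particular, $r_0=w_0=-g$.

The following facts are essentially known [11, 12].

**Lemma 2.1.** *Let $t$ be regular.*

*(i) The roots of $\pi_t$ are real and at least $\min\{v^\top Av:v\in\mathcal K_t,\ \|v\|=1\}$. Hence $\pi_t\ge1$ and $q_t\ge0$ on $(-\infty,0)$.*

*(ii) For $i<j\le t$, we have $w_i^\top w_j=\|w_j\|^2$ and $w_i^\top Aw_j=0$. The index $t+1$ is regular if and only if $w_t^\top Aw_t>0$.*

*(iii) We have*
$$p_t=\sum_{j<t}\frac{\|w_j\|^2-\nu\|w_t\|^2}{w_j^\top Aw_j}\,w_j.$$

*(iv) If $\|r_j\|>\tau>0$ for all $j\le t$, then $\|u(A)g\|\ge|u(0)|\,\tau/\sqrt n$ whenever $\deg u\le t$.*

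*Proof.* (i) Write $\pi_t(\xi)=(\xi-\xi_0)u(\xi)$ and $v=u(A)g\neq0$, allowing complex coefficients. By (2.1) and the Cauchy–Schwarz inequality,
$$\xi_0=\frac{v^*A^{1+\nu}v}{v^*A^\nu v}\ge \frac{v^*Av}{\|v\|^2}.$$

(ii) We have $w_j\perp A\mathcal K_j$, $w_i\in\mathcal K_j$ and $w_i-w_j\in A\mathcal K_j$, which gives the identities. If $t+1$ is regular, then $w_t$ is a nonzero vector of $\mathcal K_{t+1}$, so $w_t^\top Aw_t>0$. Conversely, if $w_t^\top Aw_t>0$, then $w_0,\dots,w_t$ are $A$-orthogonal vectors of positive curvature in $\mathcal K_{t+1}$.

(iii) Expand $p_t$ in the basis $w_0,\dots,w_{t-1}$, and use $w_j^\top Ap_t=\|w_j\|^2-w_j^\top r_t$.

(iv) For $\nu=1$, this is the minimal residual property. For $\nu=0$, the vectors $r_0,\dots,r_t$ are orthogonal and nonzero, so $u=\sum_j c_j\pi_j$ with $\sum_j c_j=u(0)$. Thus $\|u(A)g\|^2\ge\tau^2\sum_j c_j^2\ge\tau^2u(0)^2/n$. ∎

The CG search direction at step $t$ is a positive multiple of $w_{t-1}$, since both are descent directions in $\mathcal K_t$ that are $A$-orthogonal to $\mathcal K_{t-1}$. The two truncated solvers therefore have a common description.

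> **Algorithm 1 (inner loop).** The input is $(A,g,\tau)$ with $0<\tau<\|g\|$. For $t=1,2,\dots$:
>
> 1. If $w_{t-1}^\top Aw_{t-1}\le0$, stop with flag NPC.
> 2. Otherwise, if $\|r_t\|\le\tau$, stop with flag SOL.

The final value $t\le n$ is the *stopping index*. Let $\mathcal C$ be the cone of nonnegative combinations of $w_0,\dots,w_{t-1}$. By Lemma 2.1, every $d\in\mathcal C$ equals $-u(A)g$ for a polynomial $u$ that is nonnegative on $(-\infty,0)$. Moreover,

$$-g^\top d\ge\|w_{t-1}\|\,\|d\|\quad(d\in\mathcal C),\qquad \|w_{t-1}\|\ge\tau/\sqrt n. \tag{2.3}$$

For regular $j$ with $1\le j\le t$, parts (ii) and (iii) give $p_j\in\mathcal C$ and

$$p_j^\top Ap_j\le-g^\top p_j,\qquad -g^\top p_j\ge\frac{\|g\|^2-\nu\|r_j\|^2}{\|A\|}. \tag{2.4}$$

**Lemma 2.2 (Derivative).** *(i) For fixed $A$ and regular $t$, the derivative of $g\mapsto\pi_t(A)g$ is $(I-2\Pi)\pi_t(A)$. Here $\Pi$ projects onto $A\mathcal K_t$ along $(A^\nu\mathcal K_t)^\perp$.*

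*(ii) If $A$ is invertible with simple eigenvalues and $t<n$, the rational function $g\mapsto\det\pi_t(A)$ is not identically zero.*

*Proof.* (i) Differentiating $\langle\pi_t(A)g,A^\nu u(A)g\rangle=0$ in a direction $h$ gives
$$\dot\pi_t(A)g+2\pi_t(A)h\perp A^\nu\mathcal K_t.$$
Since $\dot\pi_t(A)g\in A\mathcal K_t$, it equals $-2\Pi\pi_t(A)h$.

(ii) Fix an eigenvalue $\xi$, and let $g$ be a sum of eigenvectors for $t$ other eigenvalues. Then (2.2) is defined and solves the system exactly. The roots of $\pi_t$ are those $t$ eigenvalues, so $\pi_t(\xi)\neq0$. No factor of the determinant vanishes identically. ∎

Note that $\det(I-2\Pi)=\pm1$. For a quadratic objective with invertible Hessian $A=H$, the map $F(x)=x+\lambda p_t$ has derivative

$$DF=(1-\lambda)I+\lambda H^{-1}(I-2\Pi)\pi_t(H)H. \tag{2.5}$$

### 2.2 Stability of Truncated Steps

A Krylov space is ill-conditioned when a smaller one is nearly invariant. The stopping rule limits how far this can go. In this subsection, $0<\mu\le L$ are fixed, and all constants depend only on $n,\mu,L$.

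**Lemma 2.3.** *There is $\varepsilon_0>0$ with the following property. Let $\|A\|\le L$, and let $P$ be an orthogonal projector that commutes with $A$. Suppose that the eigenvalues of $A$ on $\ker P$ have modulus at least $\mu$, and that $\|Pg\|\le\varepsilon_0\tau$. Let $t$ be the stopping index.*

*(i) If $\deg u<t$, then $\tau|u|\le C\|u(A)g\|$. Moreover, $\|Pv\|\le\frac12\|v\|$ on $\mathcal K_t$.*

*(ii) If also $A\succeq\mu I$ on $\ker P$, then the flag is SOL, $v^\top Av\ge\frac\mu2\|v\|^2$ on $\mathcal K_t$, and $|q_t|+|\pi_t|\le C$.*

*Proof.* Factor $u=u_1u_2$, where $u_1$ is monic and contains exactly the complex roots of modulus less than $\mu/2$. Then $|u_1|\le C$ and $|u_2|\le C|u_2(0)|$. Also, $|u_1(\xi)|\ge c$ for $|\xi|\ge\mu$. Lemma 2.1(iv) gives

$$\frac{\tau}{\sqrt n}|u_2(0)|\le\|u_2(A)g\|\le C\|u(A)g\|+C|u_2(0)|\,\varepsilon_0\tau.$$

For small $\varepsilon_0$, the last term can be absorbed. Since $|u|\le C|u_2(0)|$, the first claim follows. For $v=u(A)g$, we obtain
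$$\|Pv\|\le C|u|\,\|Pg\|\le C\varepsilon_0\|v\|.$$

In (ii), this yields $v^\top Av\ge\mu\|v\|^2-(\mu+L)\|Pv\|^2\ge\frac\mu2\|v\|^2$ for small $\varepsilon_0$. As $0\neq w_{t-1}\in\mathcal K_t$, the flag is SOL. The roots of $\pi_t$ are at least $\mu/2$ by Lemma 2.1(i), which bounds the coefficients. ∎

**Lemma 2.4 (Uniform stability).** *Let $(A,g,\tau)$ and $(\tilde A,\tilde g,\tilde\tau)$ each satisfy the hypotheses of Lemma 2.3(ii). Suppose they have the same stopping index $t$ and that $\tilde\tau\le\tau$. With $\delta=\|g-\tilde g\|+\|A-\tilde A\|\,\|\tilde g\|$, we have*

$$\|p_t-\tilde p_t\|\le C\delta,\qquad |q_t-\tilde q_t|\le C\delta/\tau.$$

*Proof.* Every polynomial $u$ of degree at most $n$ satisfies
$$\|u(A)g-u(\tilde A)\tilde g\|\le C|u|\delta.$$
Take $u=q_t-\tilde q_t$, $v=u(A)g$ and $\tilde v=u(\tilde A)\tilde g$. Since $\tilde\pi_t-\pi_t=\xi u$, condition (2.1) for the two systems gives

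$$\begin{aligned}\langle Av,A^\nu v\rangle&=\langle\tilde\pi_t(A)g,A^\nu v\rangle\\&=\langle\tilde\pi_t(A)g-\tilde\pi_t(\tilde A)\tilde g,\,A^\nu v\rangle-\langle\tilde r_t,\,A^\nu v-\tilde A^\nu\tilde v\rangle.\end{aligned}$$

By Lemma 2.3, the left side is at least $c\|v\|^2$. The right side is at most
$$C\delta\|v\|+C\tilde\tau|u|\delta\le C\delta\|v\|.$$
Hence $\|v\|\le C\delta$, and then $|u|\le C\delta/\tau$. Finally, $\tilde p_t-p_t=v+\tilde q_t(A)g-\tilde q_t(\tilde A)\tilde g$. ∎

## 3 Truncated Newton Algorithms

### 3.1 Algorithm Framework

The following assumptions hold throughout this section. The form of the parameters is taken from [23].

> **(A.1)** $f$ is twice continuously differentiable, and $\nabla^2f$ is locally Lipschitz.
>
> **(B.1)** The tolerance, the regularization and the curvature threshold are
> $$\theta_k=\min\{\mathsf B,b_k\|g_k\|^\beta\},\quad \zeta_k=\gamma\min\{\mathsf Z,z_k\|g_k\|^\zeta\},\quad \kappa_k=\min\{\mathsf A,a_k\|g_k\|^\alpha\},$$
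> with $\mathsf B,\beta\in(0,1)$, $\alpha,\zeta\in(0,1]$, $\mathsf Z>0$ and $\gamma,\mathsf A\ge0$.
>
> **(B.2)** The sequences $a_k,b_k,z_k$ are positive and grow at most polynomially, and $\inf_k b_k>0$.

Each method stops if $g_k=0$. Otherwise, it calls Algorithm 1 with $A_k=H_k+\zeta_kI$, $g_k$ and $\tau_k=\theta_k\|g_k\|$. The two linesearch methods use parameters $\rho\in(0,1)$, $\sigma\in(0,\frac12)$ and $\bar s>0$.

> **Newton-MR ($\nu=1$) and Newton-CG ($\nu=0$).**
>
> 1. On SOL, set $d_k=p_t$. If $p_t^\top A_kp_t<\kappa_k\|p_t\|^2$, use $d_k=-g_k$ instead.
> 2. On NPC, Newton-MR sets $d_k=\|g_k\|w_{t-1}/\|w_{t-1}\|$. Newton-CG sets $d_k=p_{t-1}$ if $t\ge2$, and $d_k=-g_k$ if $t=1$.
> 3. Start from $\lambda=1$ if $d_k$ was chosen as $p_t$ or $p_{t-1}$, and from $\lambda=\bar s$ otherwise. Multiply $\lambda$ by $\rho$ until
> $$f(x_k+\lambda d_k)-f(x_k)\le\sigma\lambda g_k^\top d_k. \tag{3.1}$$
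> 4. For the NPC directions of Newton-MR, add $\frac\sigma2\lambda^2d_k^\top H_kd_k$ to the right side of (3.1). If $\bar s$ passes this test, divide $\lambda$ by $\rho$ until the test first fails, and keep the last value that passed.
> 5. Set $x_{k+1}=x_k+\lambda d_k$.

For $\bar s=1$ and $\gamma>0$, Newton-MR is the method of [23] with exact Hessians and unit initial step. For $\gamma=\mathsf A=0$, $\bar s=b_k=1$ and $\mathsf B=\beta=\frac12$, Newton-CG is [16, Algorithm 7.1] with backtracking.

The third method is that of Steihaug and Toint, with the radius update of [16, Algorithm 4.1]. It uses $\eta\in(0,\frac14)$, an initial radius $\Delta_{\rm in}>0$ and a maximal radius $\bar\Delta\ge\Delta_{\rm in}$.

> **TR-CG ($\nu=0$, $\gamma=0$).**
>
> 1. On SOL, form the polygon through $p_0,\dots,p_t$. On NPC, form the polygon through $p_0,\dots,p_{t-1}$, followed by the ray with direction $w_{t-1}$.
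> 2. The trial step $s$ is the first point of norm $\Delta$ on this path, or its endpoint if there is no such point.
> 3. Compute the ratio of $f(x_k)-f(x_k+s)$ to $\operatorname{pred}(s)=-g_k^\top s-\frac12s^\top H_ks$.
> 4. If the ratio is below $\frac14$, divide $\Delta$ by $4$. If it exceeds $\frac34$ and $\|s\|=\Delta$, replace $\Delta$ by $\min\{2\Delta,\bar\Delta\}$.
> 5. If the ratio exceeds $\eta$, set $x_{k+1}=x_k+s$. Otherwise, return to Step 2.

Thus $k$ counts accepted steps. We write $\Delta_k$ for the radius of the accepted trial.

The *limit points* of a run are the accumulation points of $\{x_k\}$, or the last iterate if the run stops with $g_k=0$. A run whose forward linesearch never ends is regarded as unbounded and has no limit point.

### 3.2 Global Convergence Analysis

Write $w=w_{t-1}$ for the stopping index $t$ of iteration $k$. We call a linesearch step *long* if it is an NPC step of Newton-MR, or a step along $p_t$ or $p_{t-1}$ with $\lambda<1$.

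A trial step of TR-CG has the form $s=\sum_jc_jw_j$ with $c_j\ge0$ and $c_jw_j^\top H_kw_j\le\|w_j\|^2$. Therefore

$$s^\top H_ks\le-g_k^\top s,\qquad \operatorname{pred}(s)\ge-\tfrac12g_k^\top s\ge\tfrac12\|g_k\|\min\Big\{\Delta,\frac{\|g_k\|}{\|H_k\|}\Big\}. \tag{3.2}$$

**Lemma 3.1.** *(i) Every step lies in $\mathcal C$. With $c$ depending only on $\sigma$ and $\eta$,*
$$f(x_k)-f(x_{k+1})\ge c\|w\|\,\|s_k\|. \tag{3.3}$$

*(ii) Along a bounded linesearch run, long steps satisfy*
$$\|s_k\|^2\ge c\,(\|w\|+\zeta_k\|s_k\|), \tag{3.4}$$
*and all other steps satisfy*
$$f(x_k)-f(x_{k+1})\ge c\|g_k\|^2. \tag{3.5}$$

*(iii) Every bounded run has a critical limit point.*

*Proof.* Part (i) follows from (2.3), (3.1) and (3.2), since NPC directions satisfy $d_k^\top H_kd_k\le0$.

For (ii), backtracking along $-g_k$ yields $\lambda\ge c$, and unit steps are covered by (2.4). This proves (3.5).

If the step is long, then $s=s_k/\rho$ was rejected. In the case of $p_t$ or $p_{t-1}$, (2.4) gives $s^\top H_ks\le-g_k^\top s-\zeta_k\|s\|^2$. In the NPC case, $s^\top H_ks\le-\zeta_k\|s\|^2$. In both cases, Taylor's formula and the failed test imply
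$$C\|s\|^3\ge(\tfrac12-\sigma)(-g_k^\top s)+\tfrac14\zeta_k\|s\|^2.$$
Now (2.3) gives (3.4).

If (iii) fails, the run is infinite, and $\|g_k\|$ and $\tau_k$ are bounded away from zero. By (ii), (2.3) and (3.3), each linesearch step then lowers $f$ by a fixed amount. In TR-CG, all trials with a sufficiently small radius have ratio above $\frac34$. The radii therefore stay bounded away from zero, and (3.2) gives a fixed decrease too. Both conclusions contradict boundedness. ∎

### 3.3 Convergence to Morse–Bott Critical Points

**Definition 3.2.** A critical point $x^*$ is *Morse–Bott* if the critical set of $f$ is a $C^1$ submanifold near $x^*$ whose tangent space at $x^*$ is $\ker\nabla^2f(x^*)$. Its *index* is the number of negative eigenvalues of $\nabla^2f(x^*)$. It is a *Morse–Bott saddle* if the index is positive.

Nondegenerate critical points are Morse–Bott. At local minima, the condition is equivalent to the Polyak–Łojasiewicz inequality; see [18].

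Fix a Morse–Bott point $x^*$, and write $g(x)=\nabla f(x)$ and $H(x)=\nabla^2f(x)$. Choose $\mu>0$ such that the nonzero eigenvalues of $H(x^*)$ have modulus at least $4\mu$. On a small open ball $U$ about $x^*$, the spectrum of $H(x)$ lies in
$$(-\infty,-3\mu]\cup[-\mu,\mu]\cup[3\mu,\infty).$$
The corresponding spectral projectors $P^-(x),P^0(x),P^+(x)$ are Lipschitz on $U$. We set $g^-=P^-g$ and $g^0=P^0g$.

**Lemma 3.3.** *If $U$ is small enough, all critical points in $U$ are Morse–Bott with the same index. For $x\in U$,*

$$\|g^0\|\le C\|g\|^2,\qquad c\|g\|^2-C\|g^-\|^2\le f(x)-f(x^*)\le C\|g\|^2. \tag{3.6}$$

*Proof.* At a nearby critical point $\bar x$, the tangent space of the critical set is contained in $\ker H(\bar x)$, which is contained in the range of $P^0(\bar x)$. The three spaces coincide by dimension. Also, $f(\bar x)=f(x^*)$.

Let $\bar x$ be a critical point nearest to $x$, and put $h=x-\bar x$. Then $h\perp\ker H(\bar x)$ and $g=H(\bar x)h+O(\|h\|^2)$. It follows that $\|h\|$ is comparable to $\|g\|$, that $\|g^0\|\le C\|g\|^2$, and that
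$$\|P^-(\bar x)h\|\le C\|g^-\|+C\|g\|^2.$$
Finally, $f(x)-f(x^*)=\frac12h^\top H(\bar x)h+O(\|h\|^3)$, and $h^\top H(\bar x)h\ge3\mu\|h\|^2-C\|P^-(\bar x)h\|^2$. ∎

The next result applies to saddles and minimizers alike. At minimizers, rates of this kind appear in [18, 23].

**Proposition 3.4.** *Let an infinite run have a Morse–Bott limit point $x^*$. Fix $0<\omega<\min\{\beta,\zeta\}$, or $0<\omega<\beta$ if $\gamma=0$. Then $x_k\to x^*$. For all large $k$, the flag is SOL and*

$$x_{k+1}=x_k+p_t,\qquad \|g_k^-\|\le C\|g_k\|^2,\qquad \|g_{k+1}\|\le\|g_k\|^{1+\omega}.$$

*Proof.* Constants may depend on the run. The numbers $e_k=f(x_k)-f(x^*)$ are positive and decrease to zero. For $x_k\in U$, we have $\tau_k\ge c\|g_k\|^{1+\beta}$.

*Step 1: convergence.* For $x_k\in U$, (2.3), (3.3) and (3.6) give

$$\|s_k\|\le C\,\frac{e_k-e_{k+1}}{e_k^{(1+\beta)/2}}\le C\big(e_k^{(1-\beta)/2}-e_{k+1}^{(1-\beta)/2}\big).$$

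As in [1], we sum this bound from an iterate close to $x^*$. The run stays in $U$ and has finite length, so $x_k\to x^*$. From now on, $k$ is large.

*Step 2: we have $e_k\ge c\|g_k\|^2$.* For linesearch steps that are not long, this follows from (3.5).

For a long step, (3.4) gives $\zeta_k\le C\|s_k\|\le\mu$. Hence $A_k$ is negative definite on the range of $P^-(x_k)$, and Lemma 2.1(i) gives $\|w\|\ge\|g_k^-\|$. By (3.4) and (3.3),
$$\|g_k^-\|^{3/2}\le C\|w\|\,\|s_k\|\le Ce_k\le C\|g_k\|^2.$$
Thus $\|g_k^-\|=o(\|g_k\|)$ along long steps, and (3.6) proves the claim.

For TR-CG, let $L_g$ bound $\|H\|$ on $U$, and put $\vartheta_k=L_g\Delta_k/\|g_k\|$. Then $\|g_{k+1}\|\le(1+\vartheta_k)\|g_k\|$. A trial with $\Delta<\|g_k\|/L_g$ lies on the boundary, and its ratio exceeds $\frac34$ by (3.2). Iteration $k+1$ therefore starts with radius $2\Delta_k$ if $\vartheta_k<1$, and with radius at least $\Delta_k/4$ otherwise. It reduces only radii that are at least $\|g_{k+1}\|/L_g$. Hence
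$$\vartheta_{k+1}\ge\min\{\vartheta_k,\tfrac18\},$$
so $\Delta_k\ge c\|g_k\|$. By (3.2), TR-CG satisfies (3.5), and the claim follows.

*Step 3: there are no long steps.* By Step 2 and (3.6),
$$\|g_{k+1}\|^2\le Ce_{k+1}\le Ce_k\le C\|g_k\|^2.$$
Suppose $\zeta_k\le\mu$. Since $\|g_k^0\|/\tau_k\to0$, Lemma 2.3(i) applies with $P=P^0(x_k)$. It gives $\|H_ks_k\|\ge\mu\|s_k\|$. From $g_{k+1}-g_k=H_ks_k+O(\|s_k\|^2)$, we conclude that

$$\|s_k\|\le C\|g_k\|. \tag{3.7}$$

A long step has $\zeta_k\le\mu$, and it has $\|s_k\|\ge c\|g_k\|^{(1+\beta)/2}$ by (2.3) and (3.4). This contradicts (3.7), because $\beta<1$.

Hence (3.5) holds for all large $k$. Consequently $e_{k+1}\le(1-c)e_k$, and $\|g_k\|$ decays geometrically. By (B.2), the parameters $\theta_k,\zeta_k,\kappa_k$ tend to zero. In particular, (3.7) holds for all large $k$.

*Step 4: the negative component.* Write $s_k=-u(A_k)g_k$ with $u\ge0$ on $(-\infty,0)$. By (3.7),
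$$g_{k+1}^-=(I-H_ku(A_k))\,g_k^-+O(\|g_k\|^2).$$
On the range of $P^-(x_k)$, the matrix in parentheses has eigenvalues at least $1$. Thus $\|g_k^-\|\le\|g_{k+1}^-\|+C\|g_k\|^2$. Summing and using (3.5), we obtain
$$\|g_k^-\|\le C\sum_{j\ge k}\|g_j\|^2\le Ce_k\le C\|g_k\|^2.$$

*Step 5: unit steps.* Lemma 2.3(ii) now applies with $P=P^-(x_k)+P^0(x_k)$. The flag is SOL, and the curvature test is passed. As there are no long steps, the linesearch methods take $s_k=p_t$.

In TR-CG, (3.2) and Lemma 2.3(ii) show that every trial step has length at most $2\|g_k\|/\mu$ and predicted decrease at least $c\|g_k\|^2$. The ratios tend to one, so the radius stops decreasing. Eventually $s_k=p_t$.

Finally, $g_{k+1}=-r_t-\zeta_kp_t+O(\|g_k\|^2)$, so
$$\|g_{k+1}\|\le C(\theta_k+\zeta_k+\|g_k\|)\|g_k\|.$$
Geometric decay of $\|g_k\|$ absorbs the polynomial factors $b_k$ and $z_k$, which gives the rate. ∎

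**Remark 3.5.** An infinite run that converges to a Morse–Bott saddle has $A_k$ indefinite for all large $k$ but detects NPC only finitely often. It therefore violates the detectability assumption of [23]. At these saddles, verifying that assumption amounts to proving avoidance.

### 3.4 The Stable Set of a Saddle

**Theorem 3.6 (Dimension of the stable set).** *Fix one of the three methods and its parameters. For each $m\ge1$, there is a set $\mathcal W_m\subset\mathbb R^n$ of Hausdorff dimension at most $n-m$ with the following property. If a run has a Morse–Bott limit point of index $m$, then its iterates lie in $\mathcal W_m$ from some iteration on. For a finite run, this means that the last iterate lies in $\mathcal W_m$.*

*Proof.* Fix a Morse–Bott point $x^*$ of index $m$, a small ball $U$ as above, and $\epsilon=(1-\beta)/2$. Let $W_K$ be the set of starting points of sequences $(x_k)_{k\ge K}$ in $U$ that satisfy

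$$0<\|g_k\|\le e^{-k^2},\qquad \|g_k^-\|\le\|g_k\|^{1+\beta+\epsilon},\qquad x_{k+1}=x_k+p_{t_k} \tag{3.8}$$

for all $k\ge K$. Here $t_k$ is the stopping index for $(A_k,g_k,\tau_k)$.

For large $K$, the first two conditions imply $\zeta_k\le\mu$ and the hypotheses of Lemma 2.3(ii) with $P=P^-+P^0$. We show that $\dim_HW_K\le n-m$ for such $K$. The constants below do not depend on $K$ or on the sequences.

*Step 1: comparison over one iteration.* Consider two sequences satisfying (3.8), and an iteration $k$ at which both have stopping index $t$. Drop the subscript $k$, mark the next iterate by $+$, and put $\delta=\|x-\tilde x\|$. By symmetry, assume $\|\tilde g\|\le\|g\|$. Then $\tilde\tau\le\tau$.

The regularization is a nonnegative, nondecreasing and concave function of the gradient norm. Hence
$$0\le(\zeta_k-\tilde\zeta_k)\|\tilde g\|\le\tilde\zeta_k(\|g\|-\|\tilde g\|),$$
and so $\|A-\tilde A\|\,\|\tilde g\|\le C\delta$. Lemma 2.4 yields

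$$\|p_t-\tilde p_t\|\le C\delta,\qquad |q_t-\tilde q_t|\le C\delta/\tau,\qquad \|x^+-\tilde x^+\|\le C_1\delta. \tag{3.9}$$

With $M=I-Hq_t(A)$, we have the identity $g^-(x^+)=Mg^-(x)+E$, where

$$E=P^-(x)\int_0^1\big(H(x+\ell p_t)-H(x)\big)p_t\,d\ell+\big(P^-(x^+)-P^-(x)\big)g(x^+).$$

Each term of $E$ contains two factors of size $O(\|g\|)$. By (3.9), every factor differs from its counterpart in $\tilde E$ by $O(\delta)$. Therefore $\|E-\tilde E\|\le C\|g\|\delta$.

Next, (3.8), (3.9) and $\tau\ge c\|g\|^{1+\beta}$ give

$$\|(M-\tilde M)\tilde g^-\|\le C\big(\delta+\|A-\tilde A\|+\delta/\tau\big)\|\tilde g\|^{1+\beta+\epsilon}\le C\|g\|^\epsilon\delta.$$

The matrix $M$ commutes with $P^-(x)$. By Lemma 2.1(i), its eigenvalues on the range of $P^-(x)$ are at least $1$. Hence

$$\|M(g^--\tilde g^-)\|\ge\|P^-(x)(g^--\tilde g^-)\|\ge\|g^--\tilde g^-\|-C\|g\|\delta.$$

Combining these estimates and restoring the subscripts, we obtain

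$$\|g_k^--\tilde g_k^-\|\le\|g_{k+1}^--\tilde g_{k+1}^-\|+Ce^{-\epsilon k^2}\|x_k-\tilde x_k\|. \tag{3.10}$$

*Step 2: equal stopping indices.* Suppose that $t_k=\tilde t_k$ for $K\le k<N$, and put $h=x_K-\tilde x_K$. By (3.8)–(3.10),

$$\|g_K^--\tilde g_K^-\|\le2e^{-N^2}+C\|h\|\sum_{k\ge K}C_1^{k-K}e^{-\epsilon k^2}\le2e^{-N^2}+\frac\mu2\|h\|,$$

provided that $K$ is large. On the other hand, let $P_*=P^-(x^*)$. Then
$$g_K^--\tilde g_K^-=P_*H(x^*)h+O(\operatorname{diam}U)\|h\|.$$
For small $U$, this vector has norm at least $4\mu\|P_*h\|-\frac\mu2\|h\|$. It follows that

$$\|P_*h\|\le\|(I-P_*)h\|+e^{-N^2}/\mu. \tag{3.11}$$

*Step 3: counting.* Partition $W_K$ according to $(t_K,\dots,t_{N-1})$. There are at most $n^N$ classes. Cover the projection of $U$ onto $\ker P_*$ by $Ce^{(n-m)N^2}$ cubes of side $e^{-N^2}$. By (3.11), the part of one class that lies over one cube has diameter at most $Ce^{-N^2}$.

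For $d>n-m$, the sum of the $d$-th powers of these diameters is at most
$$Cn^Ne^{-(d-n+m)N^2},$$
which tends to zero as $N\to\infty$. Thus $\dim_HW_K\le n-m$.

*Step 4: conclusion.* Countably many of the balls $U$ cover the Morse–Bott points of index $m$. These points form a countable union of manifolds of dimension at most $n-m$. Let $\mathcal W_m$ consist of these points and of the sets $W_K$, for each of the balls and all sufficiently large $K$.

By Proposition 3.4, an infinite run with such a limit point eventually stays in one of the balls and satisfies (3.8). Here we use $1+\beta+\epsilon<2$. Hence $x_K\in W_K$ for all large $K$. ∎

### 3.5 Avoiding Saddle Points

We say that a method *avoids Morse–Bott saddles* if the initial points whose runs have such a limit point form a null set.

Every iteration applies one of countably many *branch maps* $F(x)=x+S$. There are three types:

(a) $S=\lambda p_t$ with $\lambda\in\{1,\rho,\rho^2,\dots\}$. It is defined where $g\neq0$ and $t$ is regular.

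(b) $S=\lambda\|g\|w_{t-1}/\|w_{t-1}\|$ with $\lambda\in\bar s\rho^{\mathbb Z}$. It is defined where $t-1$ is regular and $w_{t-1}\ne0$. Gradient steps correspond to $t=1$.

(c) $S=p_{t-1}+\chi w_{t-1}$, where $\chi>0$ is determined by $\|S\|=\Delta$, and $\Delta\in2^{\mathbb Z}\{\Delta_{\rm in},\bar\Delta\}$. It is defined where $t-1$ is regular, $w_{t-1}\neq0$ and $\|p_{t-1}\|<\Delta$.

These maps may depend on $k$ through $\zeta_k$. They are locally Lipschitz on open sets.

If $\det DF\neq0$ almost everywhere, the area formula [6, Section 3.3] shows that preimages of null sets under $F$ are null. If all branch maps of a method have this property, then so do their countably many finite compositions. By Theorem 3.6, the method then avoids Morse–Bott saddles. It remains to check the determinants.

**Theorem 3.7 (Avoidance for every objective).** *Let $f$ satisfy (A.1), and fix all parameters except $\gamma$ and $\bar s$. For almost every $(\gamma,\bar s)\in(0,\infty)^2$, Newton-MR and Newton-CG avoid Morse–Bott saddles.*

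*Proof.* At almost every $x$ with $g(x)\ne0$, both $H$ and $\psi=\min\{\mathsf Z,z_k\|g\|^\zeta\}>0$ are differentiable. Fix such a point.

Krylov spaces are invariant under shifts, so we may use $V=[g,Hg,\dots,H^{t-1}g]$ in (2.2). With $\varepsilon=1/\gamma$ and $\hat A=\psi I+\varepsilon H$,
$$p_t=-\varepsilon V(V^\top\hat A^{1+\nu}V)^{-1}V^\top\hat A^\nu g.$$
If $V$ has full rank at $x$, the Jacobian determinant of a map of type (a) is a rational function of $\varepsilon$ that equals $1$ at $\varepsilon=0$. It vanishes for only finitely many $\gamma$.

For type (b) and fixed $\gamma$, the determinant is a polynomial in $\bar s$ that equals $1$ at $\bar s=0$. It too has only finitely many zeros. Fubini's theorem, applied to each branch map, completes the proof. ∎

To treat prescribed parameters, we perturb $f$ instead. For a branch map with step $S(g,H)$, let
$$J(g,H,T)=\det\big(I+S_gH+S_H[T\,\cdot\,]\big).$$
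This is the Jacobian determinant at a point where $f$ has gradient $g$, Hessian $H$ and symmetric third derivative $T$.

**Lemma 3.8.** *For every branch map, $J(g,H,T)\ne0$ for almost every $(g,H,T)$ in its domain.*

The proof is given in Appendix A.

**Theorem 3.9 (Avoidance for almost every objective).** *Let $f$ satisfy (A.1). Fix one of the three methods and all of its parameters. For almost every polynomial $\varphi$ of degree at most three, all critical points of $f+\varphi$ are nondegenerate, and the method applied to $f+\varphi$ avoids its saddles.*

*Proof.* Nondegeneracy follows from Sard's theorem by varying the linear part of $\varphi$.

The Hessian of $f$ is differentiable at almost every $x$, and its derivative there is a symmetric tensor. At such a point, the first three derivatives of $f+\varphi$ depend affinely and surjectively on $\varphi$. By Lemma 3.8 and Fubini's theorem, for almost every $\varphi$, all branch maps have nonzero Jacobian determinant almost everywhere. ∎

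**Corollary 3.10 (Convergence to minimizers).** *Consider the setting of Theorem 3.9, or that of Theorem 3.7 with all critical points Morse–Bott. For almost every $x_0$, the run is either unbounded or converges to a local minimizer. In the latter case, it is finite or has order $1+\omega$ for every $\omega$ allowed in Proposition 3.4.*

*Proof.* By Lemma 3.1(iii) and Proposition 3.4, a bounded run converges to a critical point at the stated rate. For almost every $x_0$, this point has index zero. It is then a local minimizer by (3.6). ∎

**Remark 3.11.** Some genericity is necessary. Muşat and Boumal [14] give a smooth function that equals $\frac12\|x\|^2$ outside a ball and has a nondegenerate saddle at the origin. Without regularization, one Newton step maps the exterior of that ball to the saddle.

## 4 Counterexamples

For gradient descent with a small fixed step, the local stable set of every strict saddle of a $C^2$ function is null [10]. This is false for truncated Newton methods. We use the fact that a product of matrices with expanding eigenvalues can vanish when their eigenspaces differ, which is also noted in [15].

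**Theorem 4.1.** *Let $n=3$ and $\gamma=\mathsf A=0$, and let $b_k$ be constant. There exist*

*(i) a $C^\infty$ function with a strict saddle at the origin, and*

*(ii) a $C^2$ function with a nondegenerate saddle at the origin,*

*with the following property. Every neighborhood of the origin contains an open ball from which all three methods converge to the origin. Moreover, for each method, no null set contains a tail of each of these runs.*

*Proof.* Let $L=2^{43}$, and let $\mathbf e$ be the first coordinate vector. We use the following data:

- In case (i), $y_k=1/k$, $\epsilon_k=2^{-k}$ and $H_*=\operatorname{diag}(0,L,-1)$.
- In case (ii), $y_k=1/k!$, $\epsilon_k=1$ and $H_*=\operatorname{diag}(1,L,-1)$.

The reference orbit is $x_k=y_k\mathbf e$ for $k\ge k_0$, where $k_0$ is large.

*Step 1: the Hessians.* Put $\varrho_k=-(1+\epsilon_k)/(L-\epsilon_k)$, so that $1/L\le|\varrho_k|\le4/L$. Set $\tan\phi_0=2^{-k_0}$. Given $k_j$ and $\phi_j$, let $k_{j+1}>k_j$ be the smallest index for which

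$$\tan\phi_{j+1}:=-\frac1{\tan\phi_j}\prod_{k_j<k<k_{j+1}}\varrho_k \tag{4.1}$$

has modulus at most $2^{-k_{j+1}}$. All angles are taken in $(-\pi/2,\pi/2)$.

By minimality, $|\tan\phi_j|\ge2^{-k_j}/L$ for all $j$. The requirement is therefore met once the number $N$ of factors satisfies $40N\ge2k_j+44$. Hence $k_{j+1}\le1.1k_j$.

Let $n_j=(0,\sin\phi_j,\cos\phi_j)^\top$ and $v_j=(0,\cos\phi_j,-\sin\phi_j)^\top$. For $k=k_j$, define
$$H_k=\epsilon_k\mathbf e\mathbf e^\top+2^{-k}(\mathbf ev_j^\top+v_j\mathbf e^\top)+Lv_jv_j^\top-n_jn_j^\top.$$
For all other $k$, define $H_k=\operatorname{diag}(\epsilon_k,L,-1)$. Then $H_k=H_*+O(2^{-k})$.

*Step 2: the function.* Let $f_k=\frac12\sum_{i\ge k}\epsilon_i(y_i-y_{i+1})^2$ and $R_k=(y_k-y_{k+1})/10$. Put
$$Q_*(x)=\tfrac12x^\top H_*x,\qquad Q_k(x)=f_{k+1}+\tfrac12(x-x_{k+1})^\top H_k(x-x_{k+1}).$$
Take a smooth cutoff $\Phi$ that is supported in the unit ball and equals $1$ on the ball of radius $\frac12$. Define
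$$f(x)=Q_*(x)+\sum_{k\ge k_0}\Phi\Big(\frac{x-x_k}{R_k}\Big)\big(Q_k(x)-Q_*(x)\big).$$
The summands have disjoint supports.

In case (i), the coefficients of $Q_k-Q_*$ are $O(2^{-k})$ and $1/R_k=O(k^2)$, so $f\in C^\infty$. In case (ii), the $i$-th derivative of the $k$-th summand is $o(y_k^{2-i})$ for $i\le2$, so $f\in C^2$. In both cases, $\nabla f(0)=0$, $\nabla^2f(0)=H_*$ and $f(x_k)=f_k$.

*Step 3: single steps.* We have $g_k=(y_k-y_{k+1})H_k\mathbf e$. If $k\notin\{k_j\}$, this is an eigenvector, and Algorithm 1 solves the system exactly at $t=1$.

If $k=k_j$, then $g_k$ lies in the invariant plane spanned by $\mathbf e$ and $v_j$, on which $H_k\succeq\frac12\epsilon_kI$. The relative residual at $t=1$ is at least the sine of the angle between $g_k$ and $H_kg_k$. This sine tends to $1/\sqrt2$ in case (i) and is asymptotic to $L2^{-k}$ in case (ii). In both cases, it exceeds twice the relative tolerance. Algorithm 1 therefore solves the system exactly at $t=2$.

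For every $k$, we obtain $x_k+p_t=x_{k+1}$, and the actual decrease equals the predicted decrease $-\frac12g_k^\top p_t$. Thus all three methods accept this step.

All tests hold with margins of at least $2^{-O(k\log k)}$, and the determinant of the matrix inverted in (2.2) satisfies the same lower bound. On the ball of radius $2^{-k^2}$ about $x_k$, each method therefore applies a single rational map $F_k(x)=x+p_t$. Its first and second derivatives are bounded by $2^{k^2}$.

Since $\mathcal K_t$ is invariant at $x_k$, (2.5) gives $DF_k(x_k)=\pi_t(H_k)$. For $k=k_j$, this is a multiple of $n_jn_j^\top$. For all other $k$, it is a multiple of $\operatorname{diag}(0,1,\varrho_k)$.

*Step 4: trapping.* Let $k=k_j$ and $k'=k_{j+2}\le1.21k$, and put $G=F_{k'-1}\circ\dots\circ F_k$. Relation (4.1) says that
$$n_{j+1}^\top\operatorname{diag}\Big(0,\,1,\prod_{k_j<i<k_{j+1}}\varrho_i\Big)\,n_j=0.$$
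Hence $DG(x_k)=0$.

The map $G$ has at most $k/4$ factors, each with first and second derivatives at most $2^{1.5k^2}$. By the chain rule, $G$ is defined on the ball of radius $2^{-k^3}$ about $x_k$, and there
$$\|G(x)-x_{k'}\|\le2^{k^3}\|x-x_k\|^2.$$
Since $5\cdot1.21^3<9$, it maps the ball of radius $2^{-5k^3}$ about $x_k$ into the ball of radius $2^{-5k'^3}$ about $x_{k'}$. All runs from these balls converge to the origin.

Finally, $H_k$ is invertible with simple eigenvalues, and $t<3$. By Lemma 2.2 and (2.5), $\det DF_k\neq0$ almost everywhere. If a null set contained a tail of each run, the balls would be null. ∎

## 5 Conclusion and Discussions

Newton-MR, Newton-CG and the Steihaug–Toint method need no internal randomness to avoid Morse–Bott saddles for generic data. Superlinear convergence is what makes the proof work: the runs attracted to a saddle become confined faster than the number of possible stopping patterns can grow.

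Several questions remain open. We need $\beta>0$ for superlinear convergence and $\beta<1$ for the small factor in (3.10), so constant tolerances and the case $\beta=1$ are not covered. Theorem 4.1 concerns unregularized methods. It does not decide whether Theorem 3.7 extends to all strict saddles, for instance when $f$ is analytic. Finally, the constants in Section 2.2 can be exponential in $n$, so our results give no dimension-free bound on the escape time.

## Appendix A: Proof of Lemma 3.8

We use two standard facts. A nonzero rational function is nonzero almost everywhere. By Fubini's theorem, a measurable set is null if it meets almost every orbit of a one-parameter group of linear scalings in a countable set.

*Types (a) and (b) with $\gamma>0$.* Discard the null set of gradients at which the two arguments of the minimum in $\zeta_k$ agree. Fix $(g,H,T)$ in the domain, and put $\Sigma(\varepsilon,g,H)=S(g,\varepsilon H)$ for $\varepsilon>0$.

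The Krylov spaces do not depend on $\varepsilon$. The values $\varepsilon\ge0$ for which $\zeta_kI+\varepsilon H$ is positive definite on the relevant Krylov space form an interval that contains $0$ and $1$. The map $\Sigma$ extends analytically to this interval. For type (a), this follows from (2.2). For type (b), it follows because $w_{t-1}$ spans the line in $\mathcal K_t$ orthogonal to $(\zeta_kI+\varepsilon H)\mathcal K_{t-1}$.

Consequently,
$$J(g,\varepsilon H,\varepsilon^2T)=\det\big(I+\varepsilon(\Sigma_gH+\Sigma_H[T\,\cdot\,])\big)$$
is analytic in $\varepsilon$ and equals $1$ at $\varepsilon=0$. It has at most countably many zeros.

*Type (a) with $\gamma=0$.* The function $J$ is rational, so one nonzero value suffices.

- If $\lambda<1$, take $T=0$ and $H\succ0$ with exactly $t$ distinct eigenvalues, and let $g$ have a component in each eigenspace. Then $\pi_t(H)=0$, and (2.5) gives $J=(1-\lambda)^n$.
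- If $\lambda=1$ and $t<n$, take $T=0$. Then $J=\pm\det\pi_t(H)$, and Lemma 2.2(ii) applies.
- If $\lambda=1$ and $t=n$, then $S=-H^{-1}g$ and $J=\det(H^{-1}T[H^{-1}g])$. This is nonzero when $T$ is the third derivative of $\sum_i x_i^3$ and $H^{-1}g$ has no zero entry.

*Type (b) with $\gamma=0$.* Here $S(\varepsilon g,\varepsilon H)=\varepsilon S(g,H)$. Thus $J(\varepsilon g,\varepsilon H,\varepsilon T)$ is a polynomial in $\varepsilon$ with constant term $1$.

*Type (c).* Write $w=w_{t-1}$ and $\hat w=w/\|w\|$. The map $\Sigma(\varepsilon,g,H)=S(\varepsilon g,H)$ is analytic for $0\le\varepsilon<\Delta/\|p_{t-1}\|$, and $\Sigma(0,g,H)=\Delta\hat w$.

Since $\|S\|$ is constant, the derivative $DS=S_gH+S_H[T\,\cdot\,]$ has range in $S^\perp$. Therefore $J$ is the determinant of $I+DS$ restricted to $S^\perp$. At the point $(\varepsilon g,H,T)$, we have $\varepsilon DS\to\Delta\hat w_gH$ as $\varepsilon\to0$. Hence

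$$\lim_{\varepsilon\to0}\varepsilon^{n-1}J(\varepsilon g,H,T)=\Delta^{n-1}\det\big(\hat w_gH|_{w^\perp}\big).$$

It suffices to show that this limit is nonzero for almost every $(g,H)$.

By Lemma 2.2, $w_g$ is invertible for almost every $(g,H)$. Homogeneity gives $w_gg=w$, so $\ker\hat w_g=\mathbb Rg$. If $H$ is invertible, the limit is then nonzero exactly when $w^\top H^{-1}g\neq0$.

This last expression is rational, so again one nonzero value suffices. Take $H\succ0$, and let $g$ be a sum of $t$ eigenvectors with distinct eigenvalues. By Descartes' rule of signs, the vectors $H^{-1}g,Hg,H^2g,\dots,H^{t-1}g$ form a basis of $\mathcal K_t$. The nonzero vector $w\in\mathcal K_t$ is orthogonal to the last $t-1$ of them. It is therefore not orthogonal to the first. ∎

## References

1. P.-A. Absil, R. Mahony, B. Andrews. Convergence of the iterates of descent methods for analytic cost functions. *SIAM J. Optim.* 16 (2005).
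2. A. R. Conn, N. I. M. Gould, Ph. L. Toint. *Trust-Region Methods*. SIAM, 2000.
3. F. E. Curtis, D. P. Robinson, C. W. Royer, S. J. Wright. Trust-region Newton-CG with strong second-order complexity guarantees for nonconvex optimization. *SIAM J. Optim.* 31 (2021).
4. R. S. Dembo, T. Steihaug. Truncated-Newton algorithms for large-scale unconstrained optimization. *Math. Program.* 26 (1983).
5. R.-A. Dragomir, X. Jiang, B. Sun, N. Boumal. A practical randomized trust-region method to escape saddle points in high dimension. arXiv:2603.15494, 2026.
6. L. C. Evans, R. F. Gariepy. *Measure Theory and Fine Properties of Functions*. CRC Press, 1992.
7. S. Gratton, D. Titley-Peloquin, Ph. L. Toint, J. Tshimanga Ilunga. Differentiating the method of conjugate gradients. *SIAM J. Matrix Anal. Appl.* 35 (2014).
8. M. R. Hestenes, E. Stiefel. Methods of conjugate gradients for solving linear systems. *J. Res. Nat. Bur. Standards* 49 (1952).
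9. S. V. Kuznetsov. Perturbation bounds of the Krylov bases and associated Hessenberg forms. *Linear Algebra Appl.* 265 (1997).
10. J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan, B. Recht. First-order methods almost always avoid strict saddle points. *Math. Program.* 176 (2019).
11. A. Lim, Y. Liu, F. Roosta. Conjugate direction methods under inconsistent systems. Preprint, 2024.
12. Y. Liu, F. Roosta. MINRES: from negative curvature detection to monotonicity properties. *SIAM J. Optim.* 32 (2022).
13. Y. Liu, F. Roosta. A Newton-MR algorithm with complexity guarantees for nonconvex smooth unconstrained optimization. arXiv:2208.07095, 2022.
14. A.-A. Muşat, N. Boumal. Gradient descent avoids strict saddles with a simple line-search method too. arXiv:2507.13804, 2025.
15. A.-A. Muşat, N. Boumal. A non-autonomous center-stable set theorem for saddle avoidance in optimization. arXiv:2603.02782, 2026.
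16. J. Nocedal, S. J. Wright. *Numerical Optimization*, 2nd edition. Springer, 2006.
17. C. C. Paige, M. A. Saunders. Solution of sparse indefinite systems of linear equations. *SIAM J. Numer. Anal.* 12 (1975).
18. Q. Rebjock, N. Boumal. Fast convergence of trust-regions for non-isolated minima via analysis of CG on indefinite matrices. arXiv:2311.07404, 2023.
19. C. W. Royer, M. O'Neill, S. J. Wright. A Newton-CG algorithm with complexity guarantees for smooth unconstrained optimization. *Math. Program.* 180 (2020).
20. C. Simpson, S. Becker. Regularized Saddle-Free Newton: a globally convergent and efficient non-convex Newton method. arXiv:2612.15946, 2026.
21. T. Steihaug. The conjugate gradient method and trust regions in large scale optimization. *SIAM J. Numer. Anal.* 20 (1983).
22. Ph. L. Toint. Towards an efficient sparsity exploiting Newton method for minimization. In *Sparse Matrices and Their Uses*, Academic Press, 1981.
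23. H. Zeng, Y. Liu, W. Ouyang, A. Milzarek. A MINRES-based linesearch algorithm for nonconvex optimization with non-positive curvature detection. arXiv:2601.01575, 2026.
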